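\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\ep}{\epsilon}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Rearrangement in Time and Population Growth\\ in Seasonal Environments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent Mathematics Subject Classification (2020) \quad 35K10 $\cdot$ 35P15 $\cdot$ 35B10 $\cdot$ 49R05 $\cdot$ 92D25

\begin{abstract}
A diffusing population persists more easily when its resources are gathered into a single symmetric patch. Bogosel, Mazari-Fouquer and Nadin raised the corresponding question in time: is the principal eigenvalue of a periodic-parabolic operator lowered when the seasons are reordered into a single symmetric peak? They proved that it is in several cases. In this paper we settle the question for growth rates $c(t)V(x)$ on the torus, with $V$ symmetric decreasing. The answer is negative in every dimension and for every period. The size of the failure depends on the dimension. In one dimension we prove an exact rearrangement inequality in time for the trace of the period map, which averages the exponential of the pathwise fitness over closed paths. It follows that the symmetric order is optimal for the eigenvalue up to an error that is exponentially small in the period and independent of $c$ and $V$. In two or more dimensions the symmetric order can lose by an arbitrarily large amount.
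\end{abstract}

\section{Introduction}\label{sec:1}

How the arrangement of a fixed stock of resources affects survival is one of the basic questions of spatial ecology. In reaction-diffusion models survival is decided by the sign of a principal eigenvalue, so the question is one of spectral optimization. In temporally constant environments the general lesson is that fragmentation is harmful. This was shown for intervals by Cantrell and Cosner \cite{CC}. For periodic habitats, Berestycki, Hamel and Roques \cite{BHR} proved that Steiner rearrangement of the growth rate never raises the principal eigenvalue. Nadin \cite{Nadin} extended this to time-periodic environments, with the rearrangement performed in space at each instant.

The effect of the arrangement in time is less well understood. Replacing the growth rate by its time average raises the principal eigenvalue \cite{HSV}, and so does running through the same cycle of seasons more quickly \cite{LLPZ}. We refer to \cite{Hess} for the general theory and to \cite{LLW} for recent work beyond the periodic setting. These results suggest that a population benefits when the environment changes as little and as slowly as possible. They do not compare different orderings of the same seasons. The usual tools for such a comparison are missing, since the operator is of first order in time and has no Rayleigh quotient. Obstructions to a Talenti inequality in time are discussed in \cite{Mazari,BMN}.

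The problem of reordering was taken up by Bogosel, Mazari-Fouquer and Nadin \cite{BMN}. They asked whether it is beneficial to rearrange the growth rate symmetrically in time, and they obtained the first comparison results of this kind by proving that it is so in several cases. To our knowledge the question has remained open for a general symmetric decreasing spatial profile at a fixed diffusion rate, even in one dimension. This is the natural setting for it, because by \cite{Nadin} the best spatial arrangement is already symmetric decreasing.

We borrow the notion of pathwise fitness from the work of Cantrell, Cosner and Lam \cite{CCL} on ideal free dispersal. They observed that in a periodic environment fitness belongs to an entire path through space and time, and they defined it as the integral of the growth rate along that path. (The supremum of this integral also appears in the classical criterion of Beltramo and Hess \cite{BH}.) Pathwise fitness is the exponent in the Feynman--Kac formula, and we use it as the object to be rearranged. A reflection in time does not act usefully on the eigenfunction, but it does act on closed paths. For these it leads to an exact inequality. The principal eigenvalue also counts paths that take many periods to close, and we will see that they destroy the inequality, although in one dimension only slightly.

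In Section \ref{sec:2} we formulate the question and express the period map through pathwise fitness. In Section \ref{sec:3} we prove the rearrangement inequality for closed paths in one dimension. We deduce that the symmetric order is optimal for the eigenvalue up to an exponentially small error. In Section \ref{sec:4} we show that the error cannot be removed, for any period, and that in higher dimensions it is unbounded. Section \ref{sec:5} contains a discussion, and the Appendix compares the trace with the principal eigenvalue.

\section{Pathwise fitness and growth in seasonal environments}\label{sec:2}

\subsection{The single species model}

Let $\TT=\mathbb{R}/2\pi\mathbb{Z}$, and let $m(x,t)$ be bounded, measurable and $T$-periodic in $t$. A population governed by
$$
\partial_t\theta=\Delta\theta+\theta\,(m(x,t)-\theta)\quad\text{ in }\TT^d\times(0,\infty)
$$
persists if and only if $\lambda(m)<0$, where $\lambda(m)$ is the principal eigenvalue of
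\begin{equation}\label{eq:eig}
\partial_t\varphi-\Delta\varphi-m\varphi=\lambda\varphi,\qquad \varphi>0,\qquad \varphi(\cdot,t+T)=\varphi(\cdot,t);
\end{equation}
see \cite{Hess,Nadin}. The diffusion rate has been set to one by rescaling time. Let $U_m$ be the period map of $\partial_tu=\Delta u+mu$ on $L^2(\TT^d)$, and write $r(\cdot)$ for the spectral radius. Then
$$
\rho(m):=r(U_m)=e^{-T\lambda(m)}
$$
is a simple eigenvalue of $U_m$. Let $\psi$ be the positive eigenfunction of the adjoint of \eqref{eq:eig}. We normalize $\varpi=\varphi\psi$ to be a probability density for each $t$. First order perturbation theory gives, for bounded periodic $h$,
\begin{equation}\label{eq:der}
\frac{d}{d\ep}\Big|_{\ep=0}\lambda(m+\ep h)=-\frac1T\int_0^T\!\!\int_{\TT^d}h\,\varpi\,dx\,dt .
\end{equation}
If $m$ is even in $t$, then $\psi(x,t)$ is a constant multiple of $\varphi(x,-t)$.

\begin{definition}
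A bounded function $V$ on $\TT^d$ is \emph{symmetric decreasing} if it is even in each variable and nonincreasing in each $x_i\in[0,\pi]$. For a bounded $T$-periodic function $c$, we denote by $c^\sharp$ the even $T$-periodic function that is nonincreasing on $[0,T/2]$ and has the same distribution as $c$.
\end{definition}

The question of rearrangement in time can now be stated.
\begin{description}
\item[(Q)] If $V$ is symmetric decreasing and $c\ge0$, is $\lambda(c^\sharp V)\le\lambda(cV)$?
\end{description}
Adding a constant to $V$ shifts both sides equally, so one may assume $V>0$. In that case $c^\sharp V$ is the rearrangement in time of $m=cV$ at every point $x$.

\subsection{An average of pathwise fitness}

Following \cite{CCL}, the pathwise fitness of a continuous path $\gamma:[0,T]\to\TT^d$ is
$$
F_m(\gamma)=\int_0^Tm(\gamma(t),t)\,dt .
$$
Let $P_t=e^{t\Delta}$, with kernel $p_t$. Let $\mathcal W_{y,x}$ be the Wiener measure on paths from $y$ to $x$, of total mass $p_T(x,y)$. By the Feynman--Kac formula, $U_m$ has the kernel
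\begin{equation}\label{eq:FK}
k_m(x,y)=\int e^{F_m(\gamma)}\,d\mathcal W_{y,x}(\gamma).
\end{equation}
Summing over closed paths gives the trace,
$$
Z(m):=\int_{\TT^d}\int e^{F_m(\gamma)}\,d\mathcal W_{x,x}(\gamma)\,dx=\tr U_m .
$$

Suppose that $d=1$ and $m$ is even in $x$. Then $U_m$ preserves even and odd functions, and $Z=Z_N+Z_D$. Here $Z_N$ and $Z_D$ are the traces of the period maps on $(0,\pi)$ with Neumann and Dirichlet conditions. Their kernels $k_m(x,y)\pm k_m(x,-y)$ are given by \eqref{eq:FK} with reflected and killed paths, respectively. The principal eigenfunction is even, so it belongs to the Neumann problem.

If $m,\tilde m\le C$, then \eqref{eq:FK} gives
\begin{equation}\label{eq:duh}
|k_m-k_{\tilde m}|(x,y)\le e^{CT}\int_0^T\!\!\int_{\TT^d}p_{T-t}(x,z)\,|m-\tilde m|(z,t)\,p_t(z,y)\,dz\,dt .
\end{equation}

\begin{lemma}\label{lem:cont}
If $m_n\to m$ in $L^1$ and the $m_n$ are uniformly bounded, then $\lambda(m_n)\to\lambda(m)$ and $Z(m_n)\to Z(m)$. The same holds for $Z_N$ and $Z_D$ when they are defined.
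\end{lemma}
\begin{proof}
By \eqref{eq:duh}, the kernels are uniformly bounded and converge at every point. Hence the traces converge, and the operators converge in the Hilbert--Schmidt norm. The spectral radius is continuous on compact operators.
\end{proof}

We will also use two standard facts. The map $c\mapsto c^\sharp$ is a contraction in $L^1$, and $P_t$ preserves the class of symmetric decreasing functions.

\section{A rearrangement inequality for closed paths}\label{sec:3}

Throughout this section $d=1$. The main ideas are as follows. We discretize time and fold a closed path along a reflection of the time circle. The folded path consists of a lower and an upper strand, together with a sign at each time that records which half of the path is on which strand. Total positivity of the heat kernel makes neighboring signs tend to agree. Therefore the total weight is largest when the more intense season of every reflected pair lies on the same side of the axis. Repeating the operation sorts the seasons.

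The use of two-point rearrangements goes back to Baernstein and Taylor \cite{BT}. The expansion in signs is the proof of Griffiths' first inequality \cite{Griffiths}, and its combination with a reflection is familiar from the Ising model \cite{MMS}.

\subsection{Reflections of the time circle}

The Neumann and Dirichlet heat kernels on $(0,\pi)$ are symmetric and nonnegative. By the theorem of Karlin and McGregor \cite{KM}, each of them satisfies
\begin{equation}\label{eq:TP}
p(a,a')\,p(b,b')\ge p(a,b')\,p(b,a')\quad\text{ whenever }a<b\text{ and }a'<b'.
\end{equation}
Let $W(x,s)$ be continuous on $\TT\times\mathbb R$ and even in $x$, and assume that
\begin{equation}\label{eq:W}
x\mapsto W(x,s')-W(x,s)\ \text{ is nonincreasing on }[0,\pi]\text{ whenever }s<s'.
\end{equation}
An example is $W=V_0(x)+sV(x)$, with $V$ symmetric decreasing and $V_0$ even. For $n\ge3$, $\tau>0$ and $\mathbf c=(c_j)_{j\in\mathbb Z/n\mathbb Z}$, set
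$$
\mathcal Z(\mathbf c)=\int_{(0,\pi)^n}\prod_{j\in\mathbb Z/n\mathbb Z}p(x_j,x_{j+1})\,e^{\tau W(x_j,c_j)}\,dx .
$$

\begin{lemma}\label{lem:sort}
Let $p\ge0$ be bounded and symmetric and satisfy \eqref{eq:TP}, and assume \eqref{eq:W}. Among all permutations of $\mathbf c$, the function $\mathcal Z$ is maximized by the one with
$$
c_0\ge c_1\ge c_{-1}\ge c_2\ge c_{-2}\ge\cdots.
$$
\end{lemma}
\begin{proof}
Regard the sites $j$ as points of the circle $\mathbb R/n\mathbb Z$. Their distances to the point $1/4$ are distinct and increase in the order $0,1,-1,2,-2,\dots$. For an integer $\ell$, let $\sigma(j)=\ell-j$. The axis of this reflection misses $1/4$. Let $H$ be the set of sites in the open half circle that is bounded by the axis and contains $1/4$. Each $j\in H$ is closer to $1/4$ than $\sigma j$ is. Define $\mathbf c^\sigma$ by placing the larger of $c_j,c_{\sigma j}$ at $j$ and the smaller at $\sigma j$, for every $j\in H$. We claim that
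\begin{equation}\label{eq:pol}
\mathcal Z(\mathbf c)\le\mathcal Z(\mathbf c^\sigma).
\end{equation}

For $j\in H$, let $a_j<b_j$ be the numbers $x_j,x_{\sigma j}$ in increasing order. Put $s_j=1$ if $x_j=a_j$, and $s_j=-1$ otherwise. Fix all $a_j,b_j$, as well as the variables at sites on the axis, and sum the integrand over $s\in\{\pm1\}^H$. Its factors are of three types.
\begin{itemize}
\item[(i)] Some do not depend on $s$ and are the same for $\mathbf c$ and $\mathbf c^\sigma$. These are the weight of a site on the axis, the product of the two edges adjacent to such a site, and an edge joining $j$ to $\sigma j$. They are nonnegative.
\item[(ii)] If $j,j+1\in H$, the edge between them and its mirror image contribute $p(a_j,a_{j+1})p(b_j,b_{j+1})$ when $s_j=s_{j+1}$, and $p(a_j,b_{j+1})p(b_j,a_{j+1})$ otherwise. By \eqref{eq:TP}, this has the form $\alpha_j+\beta_js_js_{j+1}$ with $\alpha_j,\beta_j\ge0$.
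\item[(iii)] The sites $j\in H$ and $\sigma j$ contribute $e^{\tau W(x_j,c_j)+\tau W(x_{\sigma j},c_{\sigma j})}=\mu_j+\nu_js_j$, with $\mu_j>0$. By \eqref{eq:W}, $\nu_j\ge0$ if $c_j\ge c_{\sigma j}$. Exchanging $c_j$ and $c_{\sigma j}$ preserves $\mu_j$ and changes the sign of $\nu_j$.
\end{itemize}
Expand the product. The sum over $s$ of a monomial in the $s_j$ is either $0$ or $2^{|H|}$. The result is therefore a polynomial in $(\nu_j)$ with nonnegative coefficients. Passing from $\mathbf c$ to $\mathbf c^\sigma$ replaces each $\nu_j$ by $|\nu_j|$, and so cannot decrease it. Integrating over the fixed variables proves \eqref{eq:pol}.

Among the permutations that maximize $\mathcal Z$, choose one that minimizes $\sum_jc_j\dist(j,1/4)$. If $\mathbf c^\sigma\ne\mathbf c$, then $\mathbf c^\sigma$ is a maximizer with a smaller sum. Hence $\mathbf c^\sigma=\mathbf c$ for every $\sigma$. Any two sites are exchanged by some $\sigma$, so $c_j$ is a nonincreasing function of $\dist(j,1/4)$.
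\end{proof}

\subsection{The inequality for the trace}

\begin{theorem}\label{thm:trace}
Let $W$ satisfy \eqref{eq:W}, and let $c$ be bounded, measurable and $T$-periodic. Put $m=W(x,c(t))$ and $m^\sharp=W(x,c^\sharp(t))$. Then
$$
Z_N(m)\le Z_N(m^\sharp),\qquad Z_D(m)\le Z_D(m^\sharp),\qquad Z(m)\le Z(m^\sharp).
$$
\end{theorem}
\begin{proof}
By Lemma \ref{lem:cont} we may assume that $c$ is continuous, and then so is $c^\sharp$. Take $\tau=T/n$ and $c_j=c(j\tau)$, and let $p$ be the Neumann heat kernel at time $\tau$. Then $\mathcal Z(\mathbf c)$ is the integral over closed reflected paths of
$$
\exp\Big(\tau\sum_jW(\gamma(j\tau),c_j)\Big).
$$
By dominated convergence it tends to $Z_N(m)$ as $n\to\infty$.

Let $\hat{\mathbf c}$ be the permutation in Lemma \ref{lem:sort}. Its $k$-th largest entry sits at a site with $|j|=\lfloor k/2\rfloor$. The step function with values $c_j$ converges uniformly to $c$, so $\max_j|\hat c_j-c^\sharp(j\tau)|\to0$. Thus $\mathcal Z(\hat{\mathbf c})\to Z_N(m^\sharp)$, and Lemma \ref{lem:sort} gives the first inequality. The second follows in the same way from the Dirichlet kernel, and the third is their sum.
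\end{proof}

\subsection{Near optimality for the principal eigenvalue}

\begin{theorem}\label{thm:near}
Let $d=1$. For every symmetric decreasing $V$ and every bounded, measurable, $T$-periodic $c\ge0$,
\begin{equation}\label{eq:near}
\lambda(c^\sharp V)-\lambda(cV)\le\frac1T\log\sum_{j=0}^\infty e^{-j^2T/4}\le\frac1{T\,(e^{T/4}-1)} .
\end{equation}
\end{theorem}
\begin{proof}
By Lemma \ref{lem:cont} we may assume that $V$ is continuous. Both $cV$ and $c^\sharp V$ are symmetric decreasing in $x$ for each $t$. Proposition \ref{prop:A} in the Appendix and Theorem \ref{thm:trace} give
$$
\rho(cV)\le Z_N(cV)\le Z_N(c^\sharp V)\le\rho(c^\sharp V)\sum_{j=0}^\infty e^{-j^2T/4}.
$$
Take logarithms. The last inequality in \eqref{eq:near} follows from $\log(1+s)\le s$ and $j^2\ge j$.
\end{proof}

\begin{remark}
\begin{itemize}
\item[(a)] The bound does not depend on the size or regularity of $c$ and $V$. With diffusion rate $\mu$, it becomes $1/\big(T(e^{\mu T/4}-1)\big)$.
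\item[(b)] The eigenvalue is the limit of traces over many periods, since $\rho(m)=\lim_n(\tr U_m^n)^{1/n}$. This does not lead to a proof of (Q), because sorting the seasons on a circle of length $nT$ does not preserve $T$-periodicity.
\end{itemize}
\end{remark}

\section{Rearrangement in time is not always beneficial}\label{sec:4}

This section contains two results. The first answers (Q) in the negative. In particular, the right side of \eqref{eq:near} cannot be replaced by zero for any $T$.

\begin{theorem}\label{thm:no}
For every $d\ge1$ and $T>0$, there exist a smooth positive symmetric decreasing function $V$ on $\TT^d$ and a smooth positive $T$-periodic function $c$ such that
$$
\lambda(cV)<\lambda(c^\sharp V).
$$
\end{theorem}

Its proof is given in Subsection \ref{sec:4.1}. The second result shows that Theorem \ref{thm:near} has no counterpart in higher dimensions.

\begin{theorem}\label{thm:high}
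For every $d\ge2$, $T>0$ and $M>0$, the functions in Theorem \ref{thm:no} can be chosen so that $\lambda(cV)+M<\lambda(c^\sharp V)$.
\end{theorem}

In both theorems it suffices to find a bounded symmetric decreasing $V$ and a step function $c\ge0$. Indeed, we may then replace $V$ by $P_sV$ plus a constant, and $c$ by a mollification plus a small constant. By Lemma \ref{lem:cont}, the strict inequality survives. Also, $\lambda$ is unchanged when we add variables on which $V$ does not depend. So we may take $d=1$ in Theorem \ref{thm:no} and $d=2$ in Theorem \ref{thm:high}.

\begin{proof}[Proof of Theorem \ref{thm:high}]
We build three seasons of increasing intensity. The second coordinate of a path will be confined in the first and third seasons and free in the second. The symmetric order then forces it to return to the origin twice in each period, while another order requires only one return.

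Put $\tau=T/3$. In this proof $P_t$ acts on $L^2(\TT)$. For $0<w<\pi$, let $D^w_t$ be the Dirichlet heat semigroup of $(-w,w)$, extended by zero to $L^2(\TT)$. It has the normalized ground state $w^{-1/2}\cos(\pi y/2w)$, with eigenvalue $\nu=\pi^2/4w^2$ and integral $4\sqrt w/\pi$. Hence
\begin{align*}
r(D^w_{2\tau}P_\tau)&=\|D^w_\tau P_\tau D^w_\tau\|\ge e^{-2\tau\nu}\,\frac{16w}{\pi^2}\min p_\tau,\\
r\big((D^w_\tau P_{\tau/2})^2\big)&=\|D^w_{\tau/2}P_{\tau/2}D^w_{\tau/2}\|^2\le e^{-2\tau\nu}\,(2w\max p_{\tau/2})^2 .
\end{align*}
The ratio of these two positive numbers tends to infinity as $w\to0$. Let $q(y)=-\kappa\one_{\{|y|\ge w\}}$ and $Q_t=e^{t(\partial_y^2+q)}$. As $\kappa\to\infty$, $Q_t\to D^w_t$ in the Hilbert--Schmidt norm. We can therefore fix $w$, and then $\kappa$, so that
\begin{equation}\label{eq:ratio}
r(Q_{2\tau}P_\tau)>2e^{MT}\,r\big((Q_\tau P_{\tau/2})^2\big).
\end{equation}

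For $0<\delta,\ep<1$, define
$$
V(x_1,x_2)=\big(q(x_2)-\ep\big)\one_{\{|x_1|\ge\delta\}}+\ep^2q(x_2).
$$
Since $q\le0$, this function is nonpositive and symmetric decreasing. Let $c$ take the values $1$, $\ep^{-3/2}$, $\ep^{-2}$ on three consecutive intervals of length $\tau$. Up to translation, $c^\sharp$ takes the values $1,\ep^{-3/2},\ep^{-2},\ep^{-3/2}$ on intervals of lengths $\tau,\tau/2,\tau,\tau/2$.

Let $\ep\to0$ with $\delta$ fixed. In the first season $cV\to q(x_2)\one_{\{|x_1|\ge\delta\}}$ uniformly. In the other two, $cV\to-\infty$ uniformly on $\{|x_1|\ge\delta\}$. On $\{|x_1|<\delta\}$, it tends uniformly to $0$ in the second season and equals $q(x_2)$ in the third. By dominated convergence in \eqref{eq:FK}, the two period maps converge in the Hilbert--Schmidt norm to
$$
U=\big(D^\delta_{2\tau}\otimes Q_\tau P_\tau\big)A_\delta,\qquad
U^\sharp=\big(D^\delta_{2\tau}\otimes P_{\tau/2}Q_\tau P_{\tau/2}\big)A_\delta,
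$$
where $A_\delta=\exp\big(\tau(\Delta+q(x_2)\one_{\{|x_1|\ge\delta\}})\big)$.

We compare $A_\delta$ with $A_0=P_\tau\otimes Q_\tau$, whose kernel has a positive lower bound. Apply \eqref{eq:duh} on a time interval of length $\tau$, and split the integral at $\tau/2$. This shows that the two kernels differ by at most
$$
C\int_0^{\tau/2}\sup_{x_1}\int_{-\delta}^{\delta}p_t(x_1,z)\,dz\,dt,
$$
with $C$ independent of $\delta$. This quantity tends to zero with $\delta$. So for small $\delta$ we have $A_0\le A_\delta\le2A_0$, in the sense of kernels. The spectral radius is monotone on nonnegative kernels and multiplicative on tensor products. With $r_\delta=r(D^\delta_{2\tau}P_\tau)>0$, we obtain
$$
r(U)\ge r_\delta\,r(Q_{2\tau}P_\tau),\qquad r(U^\sharp)\le2r_\delta\,r\big((Q_\tau P_{\tau/2})^2\big).
$$
By \eqref{eq:ratio}, $r(U)>e^{MT}r(U^\sharp)$. Hence $\rho(cV)>e^{MT}\rho(c^\sharp V)$ for small $\ep$.
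\end{proof}

\begin{remark}
In either theorem, subtracting a suitable constant from $V$ makes $\lambda(cV)<0<\lambda(c^\sharp V)$. The population then persists under $c$ and becomes extinct under $c^\sharp$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:no}}\label{sec:4.1}

We first treat an instantaneous pulse, which multiplies the population by a factor $q(x)$ once in each period. Let $q\ge0$ be bounded on $\TT$ and not almost everywhere zero. The compact self-adjoint operator $M_q=P_{T/2}\,q\,P_{T/2}$ has a positive kernel. Its largest eigenvalue is therefore simple, with a positive normalized eigenfunction $\chi$. The function $f=qP_{T/2}\chi$ is the principal eigenfunction of $qP_T$. Define the probability densities
$$
\varpi_q(x,t)=\frac{(P_tf)(x)\,(P_{T-t}f)(x)}{\langle f,P_Tf\rangle},\qquad0<t<T .
$$
If $q_n\to q$ in $L^1$ with a uniform bound, then $M_{q_n}\to M_q$ in norm, and so $\chi_n\to\chi$ and $f_n\to f$ in $L^2$. Consequently,
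\begin{equation}\label{eq:qcont}
\varpi_{q_n}(\cdot,t)\to\varpi_q(\cdot,t)\quad\text{ uniformly on }\TT,\text{ for each }t\in(0,T).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:no}]
\noindent{\bf Step 1.} There exist a smooth symmetric decreasing $V_0$, a number $w>0$ and times $0<t_1<t_2<T/2$ such that
\begin{equation}\label{eq:anti}
\varpi_{q_0}(\pi,t_1)>\varpi_{q_0}(\pi,t_2),\quad\text{ where }q_0=e^{wV_0}.
\end{equation}

Write $V_0=\sum_{k\ge0}v_k\cos kx$. The operator $e^{wV_0}P_T$ on $C(\TT)$ is analytic in $w$. At $w=0$ it has the simple isolated eigenvalue $1$, with eigenfunction $1$. So, with a suitable normalization, $f=1+wf_1+O(w^2)$, where $f_1-P_Tf_1=V_0-v_0$. Solving for $f_1$ in Fourier series gives
$$
(P_tf)(\pi)\,(P_{T-t}f)(\pi)=1+w\,h(t)+O(w^2),
$$
where
$$
h(t)=\sum_{k\ge1}(-1)^kv_k\,\frac{e^{-k^2t}+e^{-k^2(T-t)}}{1-e^{-k^2T}} .
$$
The coefficients $v_k$ decay rapidly, so $h\in C^2([0,T])$, and
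$$
h'(0)=V_0''(\pi),\qquad h''(0)=V_0''''(\pi)+\sum_{k\ge1}(-1)^k\,\frac{2k^4v_k}{e^{k^2T}-1}.
$$
The last series depends continuously on $V_0$ in the uniform norm. For $V_0=\cos x$ it equals $-2/(e^T-1)$. Choose $V_0=\beta(\cos x)$, where $\beta$ is smooth, nondecreasing, constant near $-1$, and uniformly close to the identity on $[-1,1]$. Then all derivatives of $V_0$ vanish at $\pi$, so $h'(0)=0$ and $h''(0)<0$. Hence $h(t_1)>h(t_2)$ for some small $0<t_1<t_2$. The denominator of $\varpi_{q_0}$ does not depend on $t$, so \eqref{eq:anti} holds for small $w>0$. We now fix $V_0,w,t_1,t_2$.

\medskip
\noindent{\bf Step 2.} There is a symmetric decreasing $V$ such that, with $q=e^{wV}$,
\begin{equation}\label{eq:g}
\int_\TT V\,\varpi_q(x,t_1)\,dx<\int_\TT V\,\varpi_q(x,t_2)\,dx .
\end{equation}

Let $J=(\pi-a,\pi+a)$ and $V=V_0-K\one_J$, with $K>0$. The essential point is that the effect of $J$ on the pulse is small however large $K$ is:
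$$
0\le q\le q_0,\qquad\|q-q_0\|_{L^1}\le2a\max q_0 .
$$
By \eqref{eq:qcont} and \eqref{eq:anti}, we can fix $a>0$ and $\zeta>0$ such that
$$
\varpi_q(x,t_1)-\varpi_q(x,t_2)\ge\zeta\quad\text{ for all }x\in J\text{ and all }K>0 .
$$
The right side of \eqref{eq:g} then exceeds the left by at least $2a\zeta K-2\|V_0\|_\infty$. We fix $K$ so that this is positive.

\medskip
\noindent{\bf Step 3.} We replace the pulse by a short season.

For $0<\eta<t_1$, let $c_\eta=\frac w{2\eta}\one_{\{|t|<\eta\}}$ on $[-T/2,T/2]$, extended periodically. Let $\varpi^\eta$ be the density in \eqref{eq:der} for $m=c_\eta V$, and put
$$
g_\eta(t)=\int_\TT V\,\varpi^\eta(x,t)\,dx .
$$
This function is continuous. We claim that $g_\eta(t_1)<g_\eta(t_2)$ for small $\eta$.

The evolution operator across $(-\eta,\eta)$ is $B_\eta=\exp(2\eta\Delta+wV)$. Expanding in powers of $wV$ shows that $B_\eta$ is uniformly bounded and converges strongly to multiplication by $q$ as $\eta\to0$. Since $P_{T/2-\eta}$ converges in norm to a compact operator, the period map $P_{T/2-\eta}B_\eta P_{T/2-\eta}$ converges in norm to $M_q$. Let $\chi_\eta$ be its positive normalized eigenfunction. Then $f_\eta=B_\eta P_{T/2-\eta}\chi_\eta\to f$ in $L^2$. As $c_\eta$ is even, we have
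$$
\varpi^\eta(\cdot,t)=\frac{(P_{t-\eta}f_\eta)\,(P_{T-t-\eta}f_\eta)}{\langle f_\eta,P_{T-2\eta}f_\eta\rangle}\quad\text{ for }\eta<t<T-\eta .
$$
This converges uniformly to $\varpi_q(\cdot,t)$ for $t=t_1,t_2$, and the claim follows from \eqref{eq:g}. We fix such an $\eta$.

\medskip
\noindent{\bf Step 4.} We add a weak season and conclude.

Choose $t_*\in(t_1,t_2)$, and let $E=\{\eta<|t|<t_*\}$. Choose short intervals $I_1\subset(\eta,t_*)$ and $I_2\subset(t_*,T/2)$ of equal length, centered at $t_1$ and $t_2$, with $\int_{I_1}g_\eta<\int_{I_2}g_\eta$. Put $E'=(E\setminus I_1)\cup I_2$. For $0<\ep<w/2\eta$,
$$
c=c_\eta+\ep\one_{E'}\quad\text{ has the rearrangement }\quad c^\sharp=c_\eta+\ep\one_E .
$$
By \eqref{eq:der},
$$
\lambda(c^\sharp V)-\lambda(cV)=\frac\ep T\left(\int_{I_2}g_\eta\,dt-\int_{I_1}g_\eta\,dt\right)+o(\ep),
$$
which is positive for small $\ep$.
\end{proof}

\section{Conclusions}\label{sec:5}

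Mathematically, our results can be summarized in terms of the largest loss that the symmetric order can cause. Let $L_d(T)$ be the supremum of $\lambda(c^\sharp V)-\lambda(cV)$ over all symmetric decreasing $V$ on $\TT^d$ and all bounded $T$-periodic $c\ge0$. Question (Q) asks whether $L_d(T)=0$. We have shown that, for every $T>0$,
$$
0<L_1(T)\le\frac1{T\,(e^{T/4}-1)},\qquad\text{ and }\qquad L_d(T)=\infty\quad\text{for }d\ge2 .
$$
In one dimension the rearrangement inequality does hold exactly for the trace of the period map.

Biologically, the lesson that fragmentation is harmful carries over from space to time only in part. When the habitat has a single gradient, seasons of greater intensity always favor the same direction of movement. If individuals can cross the habitat within a period, one gradual rise and fall is then very nearly the best schedule. The small exception in Theorem \ref{thm:no} comes from delay. A remote location is still responding to the previous year's pulse when the next one arrives, which is the source of the term $h''(0)$. In two dimensions, successive intensities can favor different directions, even though the best location never changes. A gradual schedule then imposes extra journeys, and their cost can be arbitrarily high. As in \cite{CCL}, the outcome is determined by whole paths through the seasonal cycle.

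Several questions remain. We have not determined the exact rate at which $L_1(T)$ decays. Our counterexamples use three intensities, and we do not know whether (Q) holds for schedules with only two, beyond the estimate \eqref{eq:near}. It would also be of interest to find conditions on $V$, such as concavity in a convex habitat, under which the inequality for the eigenvalue is exact.

\appendix

\section{Comparison of the trace with the principal eigenvalue}

The upper bound below uses the quadratic form of the general relative entropy identity \cite{MMP}, whose logarithmic form drives the stability proof in \cite{CCL}. We combine it with the standard estimate for the contraction of volumes \cite{Temam}.

\begin{proposition}\label{prop:A}
Let $d=1$, and let $m$ be bounded, measurable, $T$-periodic, and symmetric decreasing in $x$ for each $t$. Then
$$
\rho(m)\le Z_N(m)\le\rho(m)\sum_{j=0}^\infty e^{-j^2T/4}.
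$$
\end{proposition}
\begin{proof}
By Lemma \ref{lem:cont} we may assume that $m$ is smooth. We work on $(0,\pi)$ with Neumann conditions. If $u$ solves $u_t=u_{xx}+mu$, then $v=e^{\lambda t}u/\varphi$ solves
\begin{equation}\label{eq:v}
v_t=v_{xx}+2\frac{\varphi_x}\varphi v_x,\qquad v_x(0,t)=v_x(\pi,t)=0 .
\end{equation}
The period map $S$ of \eqref{eq:v} is similar to the Neumann period map divided by $\rho(m)$. So $\tr S=Z_N(m)/\rho(m)$. The kernel $\mathcal K(x,y)$ of $S$ is continuous and nonnegative, and $\int_0^\pi\mathcal K(x,y)\,dy=1$.

We begin with the lower bound. Property \eqref{eq:TP} is preserved by multiplication by positive functions of either variable, by composition of kernels (the Cauchy--Binet formula), and by pointwise limits. Discretizing time in \eqref{eq:FK} therefore shows that $\mathcal K$ satisfies \eqref{eq:TP}. Put $G(x,z)=\int_0^z\mathcal K(x,y)\,dy$. Integrating \eqref{eq:TP} over $a'<z<b'$ shows that $G$ is nonincreasing in $x$. For a partition $0=x_0<\dots<x_n=\pi$, it follows that
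$$
1=\sum_{i=1}^n\big[G(x_i,x_i)-G(x_{i-1},x_{i-1})\big]\le\sum_{i=1}^n\int_{x_{i-1}}^{x_i}\mathcal K(x_{i-1},y)\,dy .
$$
Refining the partition gives $1\le\tr S$.

For the upper bound, we first note that $\varpi=\varphi\psi$ is nonincreasing in $x$. Indeed, let $u$ be the solution with $u(\cdot,0)=1$. Since $m_x\le0$, the maximum principle gives $u_x\le0$. The function $e^{\lambda t}u$ approaches a positive multiple of $\varphi$ as $t\to\infty$, so $\varphi_x\le0$. Reversing time gives $\psi_x\le0$.

Fix $t$, and let $0=\mu_0(t)<\mu_1(t)<\cdots$ be the Neumann eigenvalues of $-(\varpi y')'=\mu\varpi y$. We claim that
\begin{equation}\label{eq:mu}
\mu_j(t)\ge j^2/4 .
\end{equation}
For $j\ge1$, write the eigenfunction as $y=R\cos\vartheta$, $y'=-\sqrt{\mu_j}\,R\sin\vartheta$. By Sturm's theorem we may take $\vartheta(0)=0$ and $\vartheta(\pi)=j\pi$. The angle satisfies
$$
\vartheta'=\sqrt{\mu_j}-\frac{\varpi_x}\varpi\sin\vartheta\cos\vartheta .
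$$
Thus $\vartheta$ crosses the multiples of $\pi/2$ only upward, and $\vartheta'\le\sqrt{\mu_j}$ while $\vartheta\in[(i-\frac12)\pi,i\pi]$, for $1\le i\le j$. Traversing each of these $j$ arcs takes a length of at least $\pi/(2\sqrt{\mu_j})$. The total length is at most $\pi$, which proves \eqref{eq:mu}.

Next, $\varpi_t=(\psi\varphi_x-\varphi\psi_x)_x$. For two solutions $v,\tilde v$ of \eqref{eq:v}, integration by parts gives
$$
\frac d{dt}\int_0^\pi\varpi\,v\tilde v\,dx=-2\int_0^\pi\varpi\,v_x\tilde v_x\,dx .
$$
Take $k$ solutions, and let $\Gamma(t)$ be their Gram determinant in $L^2(\varpi(\cdot,t)\,dx)$. While $\Gamma>0$, the quantity $-\frac12(\log\Gamma)'$ is the trace of the form $\int\varpi v_x^2$ on their span. By the min-max principle, this trace is at least $\mu_0(t)+\dots+\mu_{k-1}(t)$. If $\Gamma$ vanishes at some time, it vanishes afterwards. In either case \eqref{eq:mu} yields
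$$
\Gamma(T)\le\Gamma(0)\prod_{j=0}^{k-1}e^{-j^2T/2}.
$$
Let $s_0\ge s_1\ge\cdots$ be the singular values of $S$ on $L^2(\varpi(\cdot,0)\,dx)$. Choose the first $k$ singular vectors as initial data. Since $\varpi(\cdot,T)=\varpi(\cdot,0)$, we obtain
$$
\prod_{j=0}^{k-1}s_j\le\prod_{j=0}^{k-1}e^{-j^2T/4}\quad\text{ for every }k\ge1 .
$$
For nonincreasing nonnegative sequences, inequalities between all partial products imply the same inequalities between partial sums \cite[Chapter 1]{Simon}. Hence $\tr S\le\sum_js_j\le\sum_je^{-j^2T/4}$.
\end{proof}

\end{document}
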